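\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\osc}{osc}
\newcommand{\BM}{\mathcal{B}\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Chord lengths and Hofer's geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berezovik, Kliakhandler, Ostrover and Polterovich bounded the Hofer distance
between the billiard ball maps of two smooth strictly convex tables by four
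times a length distance between the tables. We give a short proof in which no
table is deformed: we interpolate linearly between the two chord-length
functions. This yields the same constant with the uniform distance in place of
the length distance. It follows at once that every convex curve, and in
particular every convex polygon, defines a point of the Hofer completion. We
also answer a question of these authors on the approximation of convex curves.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the dependence of a convex billiard on its table, as
measured by Hofer's metric $d_H$~\cite{Hofer}. A closed convex curve $\gamma$
of length one and positive curvature determines an area-preserving billiard
ball map $\psi_\gamma$ of the annulus $A=S^1\times(-1,1)$. Berezovik,
Kliakhandler, Ostrover and Polterovich~\cite[Theorem~3.1]{BKOP} proved that
any two such maps are connected by a Hamiltonian path. Thus all of them lie in
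the coset
\begin{equation}\label{eq:BM}
  \BM=\psi_D\cdot\Ham(A,\partial A),
\end{equation}
where $D$ is a round table. They also proved that
$d_H(\psi_\alpha,\psi_\beta)\le 4\,d_B(\alpha,\beta)$, where $d_B$ is the
infimal length of a deformation of $\alpha$ into $\beta$ through tables.

Their proof, the only one we know of, follows such a deformation. It takes as
known that a deformation exists and that the resulting family of maps is
continuous up to $\partial A$. It then verifies Hamilton's equations through
four identities for second derivatives of the chord length, and integrates an
estimate along the deformation.

Our starting point is that the intermediate maps need not come from billiards.
The map $\psi_\gamma$ is generated by the chord length $F_\gamma$, and only two
properties of this function matter: its mixed derivative is positive, and its
boundary data are the same for all tables. Both properties survive convex
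combinations, so we may use the segment $(1-s)F_\alpha+sF_\beta$. No path of
tables is needed, and continuity at the boundary follows from compactness. At
every moment the Hamiltonian is the single function $F_\alpha-F_\beta$, read in
suitable coordinates, so there is nothing to integrate. The outcome is the
stronger bound $d_H(\psi_\alpha,\psi_\beta)\le4\|\alpha-\beta\|_{C^0}$ (see
Theorem~\ref{thm:main} below).

The tools are not new. Segments of generating functions underlie the local
flatness theorem of Bialy and Polterovich~\cite{BP}. Iturriaga and
S\'anchez-Morgado~\cite[Section~5]{ISM}, extending work of Siburg, applied them
to twist maps which agree with a fixed geodesic flow outside a compact set. As
in these papers and in~\cite{BKOP}, the Hamiltonian is given by the
Hamilton--Jacobi equation, which we derive in the classical way from the
Poincar\'e--Cartan form~\cite[Chapter~9]{Arnold}. What we add is the
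observation that the segment is available for every pair of billiard tables,
up to the boundary of the annulus. The proof quotes no result from these works.

The stronger bound also shortens the main application in~\cite{BKOP}. There,
several pages of estimates along edges and near corners show that a convex
polygon defines a point in the Hofer completion of $\BM$. This now follows from
uniform approximation alone, and for an arbitrary convex curve. A brief
additional argument recovers the finer statement of~\cite{BKOP}, about the
metric $d_B$, in the same generality (see Theorem~\ref{thm:approx} below).

Section~\ref{sec:prelim} collects the definitions. Section~\ref{sec:main}
contains the complete proof of the comparison theorem.
Section~\ref{sec:approx} treats polygons and other convex curves, and
Section~\ref{sec:discussion} raises the question of a matching lower bound.

\section{Preliminaries}\label{sec:prelim}

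We keep the conventions of~\cite{BKOP}. Put $S^1=\R/\Z$ and
$\bar A=S^1\times[-1,1]$, and equip $A$ with the form $\omega=dp\wedge dq$. For
a bounded function $f$ write $\osc f=\sup f-\inf f$.

\begin{definition}
A \emph{convex curve} is a counterclockwise arc-length parametrization
$\gamma\colon S^1\to\R^2$ of the boundary of a convex body of perimeter one. It
is a \emph{billiard table} if it is smooth and has positive curvature. For two
tables set
\[
  d_B(\alpha,\beta)=\inf l_B(\gamma_s),\qquad
  l_B(\gamma_s)=\int_0^1\max_{q\in S^1}\|\partial_s\gamma_s(q)\|\,ds,
\]
where $\gamma_s$ ranges over smooth paths of tables from $\alpha$ to $\beta$.
\end{definition}

Since $\beta(q)-\alpha(q)=\int_0^1\partial_s\gamma_s(q)\,ds$ for any such path,
\begin{equation}\label{eq:C0}
  \|\alpha-\beta\|_{C^0}:=\max_{q\in S^1}\|\alpha(q)-\beta(q)\|
  \le d_B(\alpha,\beta).
\end{equation}

Oriented chords are parametrized by the interior $C$ of the compact annulus
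\[
  \bar C=\{(q,Q)\in\R^2:\ q\le Q\le q+1\}\big/(q,Q)\sim(q+1,Q+1).
\]

\begin{definition}
For a table $\gamma$ and $(q,Q)\in C$, let
$F_\gamma(q,Q)=\|\gamma(Q)-\gamma(q)\|$ be the length of the chord and
$u=(\gamma(Q)-\gamma(q))/F_\gamma$ its direction. The \emph{billiard ball map}
$\psi_\gamma\colon A\to A$ sends $(q,p)$ to $(Q,P)$, where
\begin{equation}\label{eq:gen}
  p=\langle u,\gamma'(q)\rangle=-\partial_qF_\gamma,\qquad
  P=\langle u,\gamma'(Q)\rangle=\partial_QF_\gamma .
\end{equation}
\end{definition}

\begin{definition}\label{def:ham}
Let $\psi_s$, $s\in[0,1]$, be a smooth path of symplectomorphisms of $A$, with
velocity field $X_s$ given by $\partial_s\psi_s=X_s\circ\psi_s$. The path is
\emph{Hamiltonian} if $i_{X_s}\omega=-dH_s$ for a smooth family of functions
$H_s$, and both families extend continuously to $\bar A\times[0,1]$, with
$\psi_s$ equal to the identity and $H_s$ equal to zero on $\partial A$. Its
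\emph{Hofer length} is $l_H(\psi_s)=\int_0^1\osc H_s\,ds$. The \emph{Hofer
distance} $d_H$ between two maps is the infimum of $l_H$ over Hamiltonian paths
from one to the other. The group $\Ham(A,\partial A)$ consists of the endpoints
of Hamiltonian paths issuing from the identity.
\end{definition}

\section{The comparison theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
For all billiard tables $\alpha$ and $\beta$ there is a Hamiltonian path from
$\psi_\alpha$ to $\psi_\beta$. In particular, the set $\BM$ in~\eqref{eq:BM}
contains every billiard ball map. Moreover,
\begin{equation}\label{eq:main}
  d_H(\psi_\alpha,\psi_\beta)\le\osc(F_\beta-F_\alpha)
  \le4\,\|\alpha-\beta\|_{C^0}\le4\,d_B(\alpha,\beta).
\end{equation}
\end{theorem}

The only geometric input is the familiar twist property of billiards
(cf.~\cite{Tab}).

\begin{lemma}\label{lem:twist}
For every table $\gamma$, the function $F=F_\gamma$ has the following
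properties.
\begin{enumerate}
\item[(a)] $\partial_q\partial_QF>0$ on $C$.
\item[(b)] The triple $(F,-\partial_qF,\partial_QF)$ extends continuously to
$\bar C$. It equals $(0,1,1)$ on $\{Q=q\}$ and $(0,-1,-1)$ on $\{Q=q+1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\nu$ is a unit normal to the chord, then~\eqref{eq:gen} gives
$\partial_q\partial_QF=-\langle\gamma'(q),\nu\rangle\langle\gamma'(Q),\nu\rangle/F$.
This is positive, because $\gamma$ crosses the line of the chord transversally,
and in opposite directions at its two ends. Part~(b) follows
from~\eqref{eq:gen}, since $u$ tends uniformly to $\gamma'(q)$ as $Q-q\to0$ and
to $-\gamma'(q)$ as $Q-q\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the following continuous functions of $(q,Q,s)\in\bar C\times[0,1]$:
\[
  F=(1-s)F_\alpha+sF_\beta,\qquad p=-\partial_qF,\qquad P=\partial_QF,\qquad
  H=-\partial_sF=F_\alpha-F_\beta .
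\]
Being a convex combination, $F$ satisfies (a) and (b) for each $s$.

\smallskip\noindent\emph{The path.}
By (a) and (b), $p$ decreases from $1$ to $-1$ as $Q$ runs through $[q,q+1]$,
and $P$ increases from $-1$ to $1$ as $q$ runs through $[Q-1,Q]$. So
$(q,p,s)$ and $(Q,P,s)$ are two continuous bijections
$\bar C\times[0,1]\to\bar A\times[0,1]$. By compactness they are
homeomorphisms, and by~(a) they are smooth coordinate systems on
$C\times[0,1]$. Let
\[
  \psi_s\colon(q,p)\mapsto(Q,P)
\]
be the change of coordinates, and let $H_s(Q,P)$ be the function $H$ written in
the second system. Then $\psi_0=\psi_\alpha$ and $\psi_1=\psi_\beta$. On
$\partial C\times[0,1]$ the two systems coincide and $H=0$, by~(b). Hence
$\psi_s$ and $H_s$ extend as required in Definition~\ref{def:ham}.

\smallskip\noindent\emph{The Hamiltonian.}
Applying $d$ to the identity $dF=P\,dQ-p\,dq-H\,ds$, we get
\begin{equation}\label{eq:cartan}
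  dp\wedge dq=dP\wedge dQ-dH\wedge ds .
\end{equation}
Restricted to a slice $s=\mathrm{const}$, this says that $\psi_s$ is
symplectic. The vector field $\partial_s$ of the first coordinate system
annihilates the left-hand side of~\eqref{eq:cartan}, and in the second system
it reads $\partial_s+X_s$. Inserting it into~\eqref{eq:cartan} and restricting
to a slice gives $0=i_{X_s}\omega+dH_s$. So the path is Hamiltonian. When
$\alpha=D$, the path $\psi_D^{-1}\psi_s$ starts at the identity and is
generated by $H_s\circ\psi_D$, whence $\psi_\beta\in\BM$.

\smallskip\noindent\emph{The estimate.}
Each $H_s$ takes the same values as $F_\alpha-F_\beta$, so
$l_H(\psi_s)=\osc(F_\beta-F_\alpha)$. The triangle inequality gives
$|F_\beta-F_\alpha|\le2\|\alpha-\beta\|_{C^0}$. Together with~\eqref{eq:C0},
this proves~\eqref{eq:main}.
\end{proof}

\begin{remark}
It is noted in~\cite[Remark~3.2]{BKOP} that the bound $4\,d_B$ persists if only
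paths of billiard ball maps are allowed. The argument above covers this variant
too. Given a smooth path of tables $\gamma_s$, take $F=F_{\gamma_s}$ and
$H=-\partial_sF$. The limits in the proof of Lemma~\ref{lem:twist} are uniform
in $s$, so $p$ and $P$ are again continuous on $\bar C\times[0,1]$. The
inequality $|H|\le\|\partial_s\gamma_s(Q)-\partial_s\gamma_s(q)\|$ shows that
$H$ extends continuously by zero. The first two steps therefore apply
unchanged, and the same inequality yields
$l_H(\psi_{\gamma_s})\le4\,l_B(\gamma_s)$.
\end{remark}

\section{Approximation of convex curves}\label{sec:approx}

\begin{theorem}\label{thm:approx}
Every convex curve $\eta$ is a uniform limit of billiard tables. If $\alpha_n$
is any sequence of tables converging uniformly to $\eta$, then
\begin{enumerate}
\item[(i)] the maps $\psi_{\alpha_n}$ form a Cauchy sequence for $d_H$;
\item[(ii)] the tables $\alpha_n$ form a Cauchy sequence for $d_B$.
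\end{enumerate}
In both cases the limit in the completion depends only on $\eta$.
\end{theorem}

For polygons this contains~\cite[Theorem~4.2]{BKOP}, and for general $\eta$ it
answers~\cite[Question~6.7]{BKOP} affirmatively. Part~(i) is immediate from
Theorem~\ref{thm:main}. For part~(ii) we interpolate linearly once more, this
time between support functions.

We recall the standard facts about the latter (see~\cite{Schneider}). Put
$T=(\cos\theta,\sin\theta)$ and $N=(\sin\theta,-\cos\theta)$. The support
function $h(\theta)=\max_{x\in K}\langle x,N\rangle$ of a convex body $K$
satisfies $h+h''\ge0$ as a distribution, and $\int_0^{2\pi}h$ is the perimeter
of $K$. Smooth bodies of positive curvature correspond exactly to smooth
$2\pi$-periodic functions with $h+h''>0$. The boundary of such a body is
parametrized by $x=hN+h'T$, and $x'=(h+h'')T$.

\begin{lemma}\label{lem:mink}
For any tables $\alpha$ and $\beta$ there is $c\in[-1/2,1/2]$ such that
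\[
  d_B\bigl(\alpha,\beta(\cdot+c)\bigr)\le(1+\pi)\,\|\alpha-\beta\|_{C^0}.
\]
\end{lemma}

\begin{proof}
Let $h_0$ and $h_1$ be the support functions of $\alpha$ and $\beta$. Their
difference $g=h_1-h_0$ satisfies $|g|\le\|\alpha-\beta\|_{C^0}$. Set
\[
  h_s=h_0+sg,\qquad x_s=h_sN+h_s'T,\qquad
  \ell_s(\theta)=a+h_s'(\theta)+\int_0^\theta h_s .
\]
Then $\ell_s'=h_s+h_s''>0$ and $\ell_s(\theta+2\pi)=\ell_s(\theta)+1$, so
$\ell_s$ is an arc-length parameter on $x_s$ and
$\gamma_s=x_s\circ\ell_s^{-1}$ is a smooth path of tables. Choose the constant
$a$ so that $\gamma_0=\alpha$. Then $\gamma_1=\beta(\cdot+c)$ for some
$c\in[-1/2,1/2]$. When we differentiate $\gamma_s\circ\ell_s=x_s$ in $s$, the
terms $g'T$ cancel, leaving
\[
  (\partial_s\gamma_s)(\ell_s(\theta))
  =g(\theta)N-\Bigl(\int_0^\theta g\Bigr)T .
\]
It suffices to consider $|\theta|\le\pi$, so
$l_B(\gamma_s)\le(1+\pi)\max|g|$.
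\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $h$ be the support function of the body $K$ bounded by $\eta$, and let
$\rho_n\ge0$ be a smooth approximate identity on the circle. The functions
$(1-\frac1n)\,\rho_n*h+\frac1{2\pi n}$ converge uniformly to $h$ and define
tables $\alpha_n$, which we parametrize so that $\alpha_n(0)\to\eta(0)$. By the
Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a $1$-Lipschitz
loop in $\partial K$. This loop starts at $\eta(0)$ and winds once
counterclockwise around the interior of $K$. Since $\partial K$ has length one,
the loop must be $\eta$.

Now let $\alpha_n\to\eta$ be any uniformly convergent sequence of tables.
Part~(i) follows from~\eqref{eq:main}. For~(ii), Lemma~\ref{lem:mink} provides
$c_{mn}\in[-1/2,1/2]$ with
\[
  d_B\bigl(\alpha_m,\alpha_n(\cdot+c_{mn})\bigr)\to0
  \qquad\text{as } m,n\to\infty .
\]
By~\eqref{eq:C0} we have $\alpha_m(0)-\alpha_n(c_{mn})\to0$, and so
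$\eta(c_{mn})\to\eta(0)$. As $\eta$ is an embedding of the circle,
$c_{mn}\to0$. The path $s\mapsto\alpha_n(\cdot+sc_{mn})$ has length $|c_{mn}|$,
and therefore $d_B(\alpha_m,\alpha_n)\to0$.

Finally, interlacing two sequences that converge to $\eta$ shows that their
limits agree.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

The dynamical application in~\cite[Corollary~3.5]{BKOP} involves $d_B$ only
through the upper bound for $d_H$. By Theorem~\ref{thm:main} it remains true
with the uniform distance in place of $d_B$.

In the setting of~\cite{BP,ISM}, the Hofer distance between $C^1$-close maps is
\emph{equal} to the oscillation of the difference of their generating
functions. For billiards we have proved only the upper bound.

\begin{question}
Is $d_H(\psi_\alpha,\psi_\beta)=\osc(F_\beta-F_\alpha)$ for all billiard tables
$\alpha$ and $\beta$?
\end{question}

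By Theorem~\ref{thm:approx}, such a formula would pass to all convex curves.
Since the chord lengths determine a curve up to an isometry, it would show that
non-congruent polygons define distinct points of the Hofer completion, as asked
in~\cite[Question~6.1]{BKOP}.

\end{document}
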